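\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\QCoh}{QCoh}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Alg}{Alg}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator*{\colim}{colim}
\newcommand{\dRings}{\mathrm{dRings}}
\newcommand{\uMap}{\underline{\mathbf{Map}}}
\newcommand{\DR}{\mathbf{DR}}
\newcommand{\Fol}{\mathcal{F}ol}
\newcommand{\Eds}{\mathcal{E}ds}
\newcommand{\op}{\mathrm{op}}
\newcommand{\perf}{\mathrm{perf}}
\newcommand{\bb}{\mathbb}
\newcommand{\mc}{\mathcal}
\newcommand{\wt}[1]{\langle #1\rangle}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
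\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{reminder}[thm]{Reminder}
\newtheorem{construction}[thm]{Construction}

\title{A Sharp Mapping Theorem for Derived Foliations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In this paper, we determine exactly when a derived foliation on a derived prestack $Y$ induces one on the mapping prestack $\uMap_S(X,Y)$, and more generally when it can be pushed forward to a Weil restriction. The only obstruction is linear: the conormal complex of the foliation must have a homology along the fibers of $X\to S$. No other condition is imposed on $X$, $Y$ or $S$. The base ring is arbitrary, and infinitesimal derived foliations are covered as well.

It follows that perfect derived foliations push forward along every $\mc O$-compact map, as was expected by Alfieri. For a separated map of finite type between noetherian schemes, this holds universally if and only if the map is proper and of finite Tor-dimension.

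The proof rests on a representability theorem, which recognizes derived foliations among functors on graded mixed algebras. The same theorem gives mapping theorems for derived exterior differential systems and for sources that carry a foliation themselves.
\end{abstract}

\tableofcontents

\section{Introduction}

We work in derived algebraic geometry over an arbitrary commutative ring $k$. Our subject is the transfer of derived foliations, in the sense of Toën and Vezzosi \cite{TV20,TV25}, to mapping stacks and Weil restrictions.

\subsection{Foliations on Mapping Stacks}

A foliation $F$ on a manifold $Y$ suggests a foliation on the space of maps $g:X\to Y$. One allows the deformations of $g$ under which each point of the image stays in its leaf, so that the tangent space of the new foliation at $g$ is $\Gamma(X,g^*T_F)$.

Alfieri \cite[Thm.~1.2.1]{Alf} proved an algebraic version of this statement, which is also presented in \cite[Chap.~2]{TV25}. He constructs a derived foliation on $\uMap_S(X,Y)$ from a perfect derived foliation on $Y$, in characteristic zero and under three hypotheses:
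\begin{itemize}
\item $X\to S$ is proper, schematic, flat and local complete intersection;
\item $Y\to S$ is Deligne-Mumford and locally of finite presentation;
\item $\uMap_S(X,Y)\to S$ is Artin and locally of finite presentation.
\end{itemize}
His proof describes foliations as equivariant linear stacks over the graded loop stack, and he establishes this description in the Deligne-Mumford case. In \cite[Expected result~6.1.1]{Alf} he announces, as work in progress, the expectation that it is enough for the target to have a perfect cotangent complex and for the source to be $\mc O$-compact. He also expects extensions to positive characteristic \cite[\S1]{Alf} and to exterior differential systems \cite[\S6.2]{Alf}. We know of no proof of these statements in the literature.

\subsection{Main Results}

We need three notions to state our results.

Firstly, a derived foliation $F$ on $Z$ relative to $X$ always has a \emph{conormal complex} $\bb N_F\in\QCoh(Z)$, even when $Z\to X$ has no cotangent complex. On affines it is the fiber of $\bb L_{Z/X}\to\bb L_F$. We call $F$ \emph{perfect} if $\bb N_F$ is perfect. When $Z\to X$ is locally of finite presentation and $k\supset\bb Q$, these are the foliations of \cite{Alf}.

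Secondly, let $q:W\to\Spec B$ be a map of prestacks and $E\in\QCoh(W)$. We write $q_+E$ for the $B$-module corepresenting the functor $P\mapsto\Map(E,q^*P)$ on $\Mod_B$, if there is one. For an arbitrary map $\pi:W\to T$, we say that \emph{$\pi_+E$ exists} if this is the case after pull-back to every affine over $T$. Following \cite{PTVV,CHS}, the map $\pi$ is \emph{$\mc O$-compact} if, for every $\Spec B\to T$, the functor $\Gamma(W_B,-):\QCoh(W_B)\to\Mod_B$ preserves colimits and perfect objects.

Thirdly, consider the evaluation and the projection
\[Y\xleftarrow{\ ev\ }X\times_S\uMap_S(X,Y)\xrightarrow{\ \pi\ }\uMap_S(X,Y).\]
The foliation \emph{induced} by a foliation $F$ on $Y$ is the terminal foliation $G$ on $\uMap_S(X,Y)$ with a map $\pi^*G\to ev^*F$ of foliations relative to $X$. We require that it remain terminal after every pull-back (Definition~\ref{df:push}). It is unique if it exists.

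\begin{thm}\label{thm:main}
Let $S$ be a derived prestack over $k$, let $X$ and $Y$ be derived prestacks over $S$, and let $F$ be a derived foliation on $Y$ relative to $S$. Then $F$ induces a derived foliation $F_{\Map}$ on $\uMap_S(X,Y)$ relative to $S$ if and only if $\pi_+ev^*\bb N_F$ exists. In that case this complex is the conormal complex of $F_{\Map}$.

In particular, if $X\to S$ is $\mc O$-compact and $F$ is perfect, then $F_{\Map}$ exists and is perfect.
\end{thm}

\begin{rmk}
Outside characteristic zero there are two theories, derived foliations and infinitesimal derived foliations. Our results hold for both, except Theorem~\ref{thm:source}, which concerns the first. We define both through graded mixed derived rings (Section~\ref{ss:alg}). Toën and Vezzosi \cite{TV23,TV25} phrase them through the corresponding equivariant stacks; we do not use or discuss that formulation outside characteristic zero.
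\end{rmk}

The tangent complex of the induced foliation is the expected one.

\begin{prop}\label{prop:main}
Assume that $X\to S$ is $\mc O$-compact, that $Y\to S$ has a perfect cotangent complex, and that $F$ is perfect. Then $\bb T_{F_{\Map}}\simeq\pi_*ev^*\bb T_F$, compatibly with the anchor maps and with base change.
\end{prop}

\begin{ex}
We obtain foliations on stacks of maps from prestable curves to Artin stacks, on the whole derived Hilbert scheme rather than its local complete intersection locus, on Betti mapping stacks, and on arc spaces. On the other hand, there is in general no induced foliation on $\uMap(\bb A^1,Y)$. See Section~\ref{s:app}.
\end{ex}

As in \cite{Alf}, the mapping theorem is a special case of a statement on the Weil restriction $f_*Z$ of a map $Z\to X$ along a map $f:X\to Y$. We again write $Z\xleftarrow{ev}X\times_Yf_*Z\xrightarrow{\pi}f_*Z$.

\begin{thm}\label{thm:push}
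Let $Z\to X$ and $f:X\to Y$ be arbitrary maps of derived prestacks. A derived foliation $F\in\Fol(Z/X)$ has a push-forward $f_*F\in\Fol(f_*Z/Y)$ if and only if $\pi_+ev^*\bb N_F$ exists, and then $\bb N_{f_*F}\simeq\pi_+ev^*\bb N_F$. If $f$ is $\mc O$-compact, this defines a functor
\[f_*:\Fol^\perf(Z/X)\to\Fol^\perf(f_*Z/Y).\]
\end{thm}

The last assertion contains \cite[Expected result~6.1.1]{Alf}, and shows that the hypothesis made there on $Z\to X$ is not needed. The next theorem identifies the exact hypothesis on $f$. Say that $f$ \emph{pushes forward perfect foliations universally} if, after any base change $Y'\to Y$, every perfect foliation on every prestack over $X\times_YY'$ has a perfect push-forward.

\begin{thm}\label{thm:sharp}
A map $f:X\to Y$ pushes forward perfect foliations universally if and only if $(f_B)_+E$ exists and is perfect for all $\Spec B\to Y$ and all $E\in\Perf(X_B)$. Moreover:
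\begin{enumerate}
\item if the functors $\Gamma(X_B,-)$ preserve colimits, this holds if and only if $f$ is $\mc O$-compact;
\item if $f$ is a separated map of finite type between noetherian schemes, this holds if and only if $f$ is proper and of finite Tor-dimension.
\end{enumerate}
In 1 and 2, the conditions remain necessary when the universal property of the push-forward is required only among perfect foliations.
\end{thm}

We prove two further mapping theorems. For the first, we drop the condition that the graded algebra of a foliation be free. What remains is a derived exterior differential system without equations of weight $0$. Such a system $F$ has a complex $Q_n(F)\in\QCoh(Z)$ of generators in each weight $n\ge1$. We call it \emph{finitely presented} if the $Q_n(F)$ are perfect and almost all zero.

\begin{thm}\label{thm:eds}
An exterior differential system $F$ on $Z$ relative to $X$ has a push-forward along $f$ if and only if $\pi_+ev^*Q_n(F)$ exists for every $n$, and then $Q_n(f_*F)\simeq\pi_+ev^*Q_n(F)$. In particular, finitely presented systems have finitely presented push-forwards along $\mc O$-compact maps.
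\end{thm}

For the second, the source carries a foliation $G$, and we consider maps sending leaves into leaves. When $X$ is smooth and $G$ has a single leaf, these are the maps that are tangent to $F$.

\begin{thm}\label{thm:source}
Let $X\to S$ be schematic, quasi-compact, quasi-separated and $\mc O$-compact, with a derived foliation $G$ whose cotangent complex is a vector bundle. Let $Y\to S$ be any prestack with a perfect derived foliation $F$. Then the $\infty$-category of foliated prestacks over $S$ has an exponential object $\uMap_S((X,G),(Y,F))$, and its foliation $H$ is perfect.

At a $B$-point with underlying map $g:X_B\to Y$, the complex $\bb N_H^\vee$ has a finite filtration with graded pieces
\[\Gamma(X_B,\Lambda^i\bb L_G\otimes g^*\bb N_F^\vee)[-i],\qquad i\ge0.\]
If $F$ has a perfect cotangent complex, so does $H$, and its tangent complex at this point is $\Gamma(X_B,g^*\bb T_F)$.
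\end{thm}

\subsection{Plan of the Paper}

In Section~\ref{s:def}, we recall the definitions and decompose a graded mixed algebra along its weights.

In Section~\ref{s:rep}, we attach to a foliated prestack a functor of points on graded mixed algebras. Theorem~\ref{thm:rep} characterizes the functors obtained in this way by four exactness conditions and one linear condition. No atlas and no loop stack is involved.

In Section~\ref{s:push}, we show that the exactness conditions survive every Weil restriction. Only the linear condition is then left to check, and the theorems above follow. Section~\ref{s:app} contains the applications.

Several ideas are borrowed. The idea of pushing foliations forward by a Weil restriction is Alfieri's. Our conditions (b) and (c), and the proof of their stability, are modelled on Lurie's cohesive and nilcomplete functors \cite[\S17.3, \S19.1]{SAG}. Induction along square-zero extensions goes back to Schlessinger \cite{Sch}. Evaluating stacks on algebras with an additional differential is an idea of Pridham \cite{Pri}. The functor $\pi_+$ and its role in cotangent complexes of Weil restrictions come from \cite{SAG,HLP}. For shifted symplectic forms, geometricity assumptions were removed from the mapping theorem in \cite{CS}.

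\section{Derived Foliations}\label{s:def}

Let $\dRings$ be the $\infty$-category of animated $k$-algebras. The letters $A$ and $B$ denote objects of it. A \emph{prestack} is a functor from $\dRings$ to spaces in a larger universe. Derived stacks are prestacks, and their Weil restrictions and mapping stacks may be computed as such. All tensor products and symmetric powers are derived. The part of weight $n$ of a graded object $C$ is $C(n)$, and $\wt n$ raises weights by $n$. An ungraded object is placed in weight $0$.

\subsection{Algebraic Definitions}\label{ss:alg}

\begin{reminder}
Let $\Alg^{gr}$ be the $\infty$-category of $\bb Z$-graded derived commutative $k$-algebras, not necessarily connective \cite[\S\S4.2--4.4]{Rak}. It is presentable, and monadic over graded modules with monad $\Sym=\bigoplus_r\Sym^r$. Limits and sifted colimits are computed on underlying modules, and pushouts are relative tensor products. There is a functor of trivial square-zero extensions $(C,I)\mapsto C\oplus I$. When $k\supset\bb Q$, this is the $\infty$-category of graded cdga's.
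\end{reminder}

We fix a sign $s$. The choice $s=1$ gives derived foliations, and $s=-1$ gives infinitesimal derived foliations. We say ``foliation'' in both cases.

\begin{reminder}
The trivial square-zero extension $\bb D=k\oplus k[-s]\wt{-1}$ is a Hopf algebra in $\Alg^{gr}$. For $s=1$ it is the algebra $\bb D_+^\vee$ of \cite[\S5.1]{Rak}. For $s=-1$ it is the algebra of functions on $\Omega_0\bb G_a$, as in \cite[\S2]{TV23}. A \emph{mixed algebra} is a $\bb D$-comodule in $\Alg^{gr}$. When $k\supset\bb Q$ and $s=1$, these are the graded mixed cdga's of \cite{Alf}. We use two facts.
\begin{enumerate}
\item Mixed algebras form a presentable $\infty$-category. The forgetful functor $U$ to $\Alg^{gr}$ is conservative and preserves limits and colimits. Its right adjoint is $R(Q)=Q\otimes\bb D$. Every graded algebra, and so every ring, carries the trivial mixed structure. For a mixed $A$-algebra $C$ and a graded $A$-algebra $Q$, the natural map
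\[C\otimes_AR(Q)\to R(UC\otimes_AQ)\]
is an equivalence, because $\bb D$ is a Hopf algebra.
\item The functor $C\mapsto C(0)$ on mixed $A$-algebras has a left adjoint $B\mapsto\DR(B/A)$, and
\[U\DR(B/A)\simeq\Sym_B(\bb L_{B/A}[s]\wt1).\]
Indeed, a map $U\DR(B/A)\to Q$ is a map from $B$ to the trivial square-zero extension $R(Q)(0)=Q(0)\oplus Q(1)[-s]$. See \cite[\S5.3]{Rak}, and \cite{Ant} for the filtered form of both cases.
\end{enumerate}
\end{reminder}

\begin{df}
For $A\to B$, let $\mc E(B/A)$ be the $\infty$-category of non-negatively graded mixed $\DR(B/A)$-algebras $F$ such that $B\to F(0)$ is an equivalence. Equivalently, $F$ is a non-negatively graded mixed $A$-algebra with an equivalence of $A$-algebras $B\simeq F(0)$. We call $F$ an \emph{exterior differential system}. It is a \emph{foliation} if $\Sym_B(F(1)\wt1)\to UF$ is an equivalence, and then $\bb L_F:=F(1)[-s]$.
\end{df}

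The $\infty$-category $\mc E(B/A)$ is accessible and closed under colimits in $\DR(B/A)$-algebras, so it is presentable. A map $(A\to B)\to(A'\to B')$ induces the pull-back $F\mapsto F\otimes_{\DR(B/A)}\DR(B'/A')$. It preserves foliations because $\Sym$ preserves pushouts.

\subsection{Weight Truncations}

\begin{lem}\label{lem:trunc}
\begin{enumerate}
\item Every non-negatively graded algebra $C$, mixed or not, has a universal map $C\to C_{\le n}$ to an algebra of the same kind concentrated in weights $[0,n]$. On underlying modules, it discards the weights $>n$.
\item The functor $C\mapsto C(0)$ identifies mixed algebras concentrated in weight $0$ with derived $k$-algebras.
\item For $n\ge1$, the functor $C\mapsto C(n)$ identifies the objects of $\mc E(B/B)$ concentrated in weights $0$ and $n$ with $B$-modules. Its inverse is $P\mapsto B\oplus P\wt n$, with the trivial mixed structure. The same holds without mixed structures.
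\end{enumerate}
\end{lem}

\begin{proof}
Both kinds of algebras are monadic over non-negatively graded modules. By the adjunction $U\dashv R$, the free mixed algebra on $V$ has underlying graded algebra $\Sym(V\oplus V[s]\wt1)$. Hence both monads preserve the maps that are equivalences in weights $\le n$. A localization whose equivalences are preserved by a monad lifts to algebras \cite[Prop.~4.1.9]{Rak}. This proves 1.

In 2 and 3, the functor is conservative and has a left adjoint whose unit is an equivalence, so it is an equivalence. The left adjoint is $\DR(-/k)_{\le0}$ in 2. In 3, it sends $P$ to the $n$-th truncation of the free mixed, or free graded, $B$-algebra on $P\wt n$.
\end{proof}

Thus a non-negatively graded mixed algebra has a canonical map $C\to C(0)$. In particular $B$ is terminal in $\mc E(B/A)$, and limits in $\mc E(B/A)$ are computed separately in each positive weight.

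We will use the following consequence of the bar construction. If $C$ is non-negatively graded and $I$ is a graded $C$-module in weights $\ge n$, then $I\otimes_CC(0)$ lies in weights $\ge n$ and agrees with $I$ in weight $n$.

\begin{lem}\label{lem:postnikov}
For $C\in\mc E(B/A)$ and $n\ge1$, there is an equivalence in $\mc E(B/A)$, functorial in $C$:
\[C_{\le n}\simeq C_{\le n-1}\times_{B\oplus C(n)[1]\wt n}B.\]
\end{lem}

\begin{proof}
The fiber of $C_{\le n}\to C_{\le n-1}$ is $I=C(n)\wt n$. Let $D=C_{\le n-1}\otimes_{C_{\le n}}B$, which is an object of $\mc E(B/B)$. The fiber of $B\to D$ is $I\otimes_{C_{\le n}}B$. So the commutative square formed by $C_{\le n}\to C_{\le n-1}$ and $B\to D_{\le n}$ induces an equivalence on fibers, and is cartesian. By Lemma~\ref{lem:trunc}, $D_{\le n}\simeq B\oplus C(n)[1]\wt n$.
\end{proof}

\begin{lem}\label{lem:free}
An object $F\in\mc E(B/A)$ is a foliation if and only if the space of graded $B$-algebra maps $UF\to B\oplus P\wt n$ is contractible for all $n\ge2$ and all $P\in\Mod_B$.
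\end{lem}

\begin{proof}
The algebra $G=\Sym_B(F(1)\wt1)$ has this property, which proves necessity. Conversely, suppose that $G\to UF$ is an equivalence in weights $<n$, where $n\ge2$, and let $V$ be its cofiber in weight $n$. Then $(UF\otimes_GB)_{\le n}\simeq B\oplus V\wt n$. Hence $\Map_B(V,P)$ is the fiber of
\[\Map(UF,B\oplus P\wt n)\to\Map(G,B\oplus P\wt n).\]
Both spaces are contractible, so $V=0$. We conclude by induction on $n$.
\end{proof}

\begin{construction}
For $n\ge1$ and $P\in\Mod_B$, define an augmented mixed $B$-algebra
\[K_n(P):=B\times_{R(B)}R(B\oplus P\wt n).\]
Its underlying module is $B\oplus P[-s]\wt{n-1}\oplus P\wt n$. For any mixed $B$-algebra $C$, the projection formula gives
\begin{equation}\label{eq:proj}
C\otimes_BK_n(P)\simeq C\times_{R(UC)}R\bigl(UC\otimes_B(B\oplus P\wt n)\bigr).
\end{equation}
In particular $K_n$ commutes with base change in $B$.

For $n\ge2$ we have $K_n(P)\in\mc E(B/B)$. Truncating it gives a natural fiber sequence of augmented algebras
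\begin{equation}\label{eq:Kseq}
B\oplus P\wt n\to K_n(P)\to B\oplus P[-s]\wt{n-1}.
\end{equation}
Maps in $\mc E(B/A)$ are maps of mixed $A$-algebras over $B$. So for $F\in\mc E(B/A)$ and $n\ge2$, adjunction gives
\begin{equation}\label{eq:Kadj}
\Map_{\mc E(B/A)}(F,K_n(P))\simeq\Map_B^{gr}(UF,B\oplus P\wt n).
\end{equation}

Set $J_1(P)=B\oplus P\wt1$, and $J_n(P)=K_n(P)$ for $n\ge2$. For $F\in\mc E(B/B)$, the right-hand side of \eqref{eq:Kadj} is accessible in $P$ and preserves limits, so it is corepresented by a module $Q_n(F)$. Set also $Q_1(F)=F(1)$. By \eqref{eq:Kadj} and Lemma~\ref{lem:trunc},
\begin{equation}\label{eq:Q}
\Map_{\mc E(B/B)}(F,J_n(P))\simeq\Map_B(Q_n(F),P)\qquad(n\ge1).
\end{equation}
The module $Q_n(F)$ is the module of indecomposables of weight $n$. Its universal property shows that it commutes with base change in $B$.
\end{construction}

\subsection{Global Definitions}

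We write $Z/X$ for a map of prestacks $Z\to X$, and $Z'/X'\to Z/X$ for a commutative square. A \emph{chart} of $Z/X$ is a square $\Spec B/\Spec A\to Z/X$. No smoothness or finiteness is required. A point $z\in Z(B)$ gives a chart with $A=B$.

\begin{df}
We set $\Eds(Z/X):=\lim\mc E(B/A)^\op$, where the limit is over all charts. The component of $F$ on a chart $z$ is denoted by $F_z$. The full subcategory $\Fol(Z/X)$ consists of the $F$ such that every $F_z$ is a foliation. Any square $w$ induces a pull-back functor $w^*$.

As $z$ runs over the points of $Z$, the modules $Q_n(F_z)$ define $Q_n(F)\in\QCoh(Z)$. The \emph{conormal complex} of a foliation is $\bb N_F:=Q_1(F)[-s-1]$. The foliations for which it is perfect form $\Fol^\perf(Z/X)$.
\end{df}

\begin{rmk}
The conormal complex commutes with every pull-back. On a chart $z$ with rings $A\to B$, the part of weight $1$ of $F_z\otimes_{\DR(B/A)}B$ shows that it is $\fib(\bb L_{B/A}\to\bb L_{F_z})$. If $A\to B$ is of finite presentation, it is therefore perfect if and only if $\bb L_{F_z}$ is. When $Z\to X$ is locally of finite presentation, these charts are cofinal \cite[Prop.~3.3.2]{Alf}. So for $k\supset\bb Q$ and $s=1$, our $\Fol^\perf(Z/X)$ is then the $\infty$-category $\Fol(Z/X)$ of \cite{Alf}.
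\end{rmk}

\section{Derived Foliations as Mixed Prestacks}\label{s:rep}

In this section, we embed foliated prestacks in an $\infty$-category of functors and describe the image.

\subsection{The Functor of Points}

\begin{df}
Let $\mc T$ be the $\infty$-category of pairs $(A,C)$, where $A\in\dRings$ and $C$ is a non-negatively graded mixed $A$-algebra with $C(0)$ connective. It has pushouts, given by tensor products in both entries. A \emph{mixed prestack} is a functor from $\mc T$ to spaces. The one corepresented by $t\in\mc T$ is denoted by $\Spec t$.

The \emph{underlying prestack} of a mixed prestack $\mc Z$ is $|\mc Z|:B\mapsto\mc Z(B,B)$. For a map of prestacks $Z\to X$, we set
\[X^\flat(A,C):=X(A),\qquad h(Z/X)(A,C):=Z(C(0))\times_{X(C(0))}X(A).\]
\end{df}

The functor $h$ preserves limits, $h(X/X)=X^\flat$, and $h(\Spec B/\Spec A)=\Spec(A,\DR(B/A))$. The functor $B\mapsto(B,B)$ is right adjoint to $(A,C)\mapsto C(0)$. It follows that, for a mixed prestack $\mc W$ over $X^\flat$,
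\begin{equation}\label{eq:hadj}
\Map_{X^\flat}(\mc W,h(Z/X))\simeq\Map_X(|\mc W|,Z).
\end{equation}
In particular there is a canonical map $\mc W\to h(|\mc W|/X)$.

\begin{prop}\label{prop:yoneda}
There is a fully faithful functor $F\mapsto h(Z/X,F)$ from $\Eds(Z/X)$ to mixed prestacks over $h(Z/X)$, which takes pull-backs to base changes. A mixed prestack over $h(Z/X)$ lies in its image if and only if, for every chart $z$, its base change to $\Spec(A,\DR(B/A))$ is $\Spec(A,F_z)$ for some $F_z\in\mc E(B/A)$.
\end{prop}

\begin{proof}
The functor $(A\to B)\mapsto Z(B)\times_{X(B)}X(A)$ is a colimit of corepresentable functors, indexed by the charts. Precomposing with $(A,C)\mapsto(A\to C(0))$, we get
\[h(Z/X)\simeq\colim\,\Spec(A,\DR(B/A)).\]
By descent in an $\infty$-topos \cite[\S6.1.3]{HTT}, the slice over $h(Z/X)$ is the limit of the slices over these objects. By the Yoneda lemma, $F\mapsto\Spec(A,F)$ embeds $\mc E(B/A)^\op$ in the corresponding slice. These embeddings commute with base change, because $\Spec$ takes pushouts to fiber products. We pass to the limit.
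\end{proof}

We have $|h(Z/X,F)|=Z$, since $B$ is terminal in $\mc E(B/B)$. By \eqref{eq:hadj}, a map $h(W/X,G)\to h(Z/X,F)$ over $X^\flat$ consists of a map $g:W\to Z$ over $X$ and a map $G\to g^*F$. So \emph{foliated prestacks over $X$} form a full subcategory of mixed prestacks over $X^\flat$.

\subsection{Cohesive and Prefoliated Maps}

Let $\mc Z\to\mc X$ be a map of mixed prestacks. For $x\in\mc X(t)$ and $t\to t'$, let $\mc Z_x(t')$ be the fiber of $\mc Z(t')\to\mc X(t')$ over the image of $x$. We say that the map is \emph{exact} on a cone $t\to(t_i)_{i\in I}$ in $\mc T$ if $\mc Z_x(t)\simeq\lim_i\mc Z_x(t_i)$ for all $x\in\mc X(t)$. Equivalently,
\[\mc Z(t)\simeq\mc X(t)\times_{\lim\mc X(t_i)}\lim\mc Z(t_i).\]

\begin{df}\label{df:coh}
A map of mixed prestacks is \emph{cohesive} if it is exact on the following cones:
\begin{itemize}
\item[(a)] the single arrows $(A,C)\to(A',C)$ which are the identity on $C$;
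\item[(b)] the cartesian squares $C=C_1\times_{C_0}C_2$ of mixed $A$-algebras such that $C_1\to C_0$ is an equivalence in weight $0$;
\item[(c)] the maps from a mixed $A$-algebra $C$ to a tower $(C_n)_{n\ge0}$ such that $C\to C_n$ is an equivalence in weights $\le n$.
\end{itemize}
It is \emph{prefoliated} if it is moreover exact on
\begin{itemize}
\item[(d)] the single arrows $(A,C)\to(A,C\otimes_AK_n(P))$, for $n\ge2$ and $P\in\Mod_A$.
\end{itemize}
In (b) and (c), the ring $A$ is constant.
\end{df}

Both classes are stable under base change. If $\mc X\to\mc Y$ belongs to one of them, then $\mc Z\to\mc X$ belongs to it if and only if $\mc Z\to\mc Y$ does, by pasting of cartesian squares.

\begin{lem}\label{lem:coh}
For $F\in\Eds(Z/X)$, the map $h(Z/X,F)\to X^\flat$ is cohesive. If $F$ is a foliation, it is prefoliated. The map $h(Z/X)\to X^\flat$ is prefoliated.
\end{lem}

\begin{proof}
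The fiber of $h(Z/X)\to X^\flat$ at $(A,C)$ is a fiber of $Z(C(0))\to X(C(0))$. The ring $C(0)$ is constant on the cones (a), (c) and (d). In (b), two parallel sides of the square are equivalences in weight $0$. So this map is prefoliated.

It remains to treat $h(Z/X,F)\to h(Z/X)$. A point $z\in h(Z/X)(A,C)$ is a chart with rings $A\to B=C(0)$. The fiber over $z$ at an object $(A',C')$ under $(A,C)$ is
\[\Map_{\DR(B/A)}(F_z,C').\]
It does not depend on $A'$ and preserves limits in $C'$. This gives (a), (b) and (c).

For (d), it suffices to show that the retraction $C\otimes_AK_n(P)\to C$ induces an equivalence. By \eqref{eq:proj}, the map it induces is a base change of
\[\Map^{gr}_{U\DR(B/A)}\bigl(UF_z,UC\otimes_A(A\oplus P\wt n)\bigr)\to\Map^{gr}_{U\DR(B/A)}(UF_z,UC).\]
If $F_z$ is a foliation, then for any graded $U\DR(B/A)$-algebra $Q$,
\begin{equation}\label{eq:wt1}
\Map^{gr}_{U\DR(B/A)}(UF_z,Q)\simeq\Map_{\bb L_{B/A}[s]/}(F_z(1),Q(1)),
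\end{equation}
where the right-hand side consists of $B$-linear maps under $\bb L_{B/A}[s]$. Since $n\ge2$, our two targets agree in weights $\le1$.
\end{proof}

\subsection{The Representability Theorem}

Let $\mc Z$ be a mixed prestack and $z\in|\mc Z|(B)$. For an augmented mixed $B$-algebra $C$ with $(B,C)\in\mc T$, we set
\[\mc Z[z;C]:=\fib_z\bigl(\mc Z(B,C)\to\mc Z(B,B)\bigr).\]
The \emph{linearizations} of $\mc Z$ at $z$ are the functors $\mathsf Q_{n,z}(P):=\mc Z[z;J_n(P)]$ on $\Mod_B$. If $\mc Z=h(Z/X,F)$, then \eqref{eq:Q} gives
\begin{equation}\label{eq:lin}
\mathsf Q_{n,z}(P)\simeq\Map_B(z^*Q_n(F),P).
\end{equation}

\begin{thm}\label{thm:rep}
Let $\mc Z\to X^\flat$ be a map of mixed prestacks, and $Z=|\mc Z|$.
\begin{enumerate}
\item We have $\mc Z\simeq h(Z/X,F)$ for some $F\in\Eds(Z/X)$ if and only if $\mc Z\to X^\flat$ is cohesive and all the $\mathsf Q_{n,z}$ are corepresentable.
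\item We have $\mc Z\simeq h(Z/X,F)$ for some $F\in\Fol(Z/X)$ if and only if $\mc Z\to X^\flat$ is prefoliated and all the $\mathsf Q_{1,z}$ are corepresentable.
\end{enumerate}
\end{thm}

\begin{proof}
The conditions are necessary by Lemma~\ref{lem:coh} and \eqref{eq:lin}. Assume the conditions in 1. The canonical map $u:\mc Z\to h(Z/X)$ is then cohesive. Fix a chart $z$ with rings $A\to B$, and let $\bar z\in Z(B)$ be its underlying point. Let $\Phi$ be the functor, on objects of $\mc T$ under $(A,\DR(B/A))$, given by the fibers of $u$ over $z$. By Proposition~\ref{prop:yoneda}, we have to corepresent $\Phi$ by a pair $(A,F_z)$ with $F_z\in\mc E(B/A)$.

\emph{Step 1: reduction to $\mc E(B/A)$.} By (a), $\Phi(A',C)\simeq\Phi(A,C)$, which we abbreviate to $\Phi(C)$. If $C$ is concentrated in weight $0$, then $\Phi(C)\simeq\Phi(C,C)$ is contractible, since $|u|$ is an equivalence. For general $C$, condition (b) then gives
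\[\Phi(C\times_{C(0)}B)\simeq\Phi(C),\]
and $C\times_{C(0)}B$ belongs to $\mc E(B/A)$. The functor corepresented by $(A,F)$, for $F\in\mc E(B/A)$, inverts the same two kinds of maps. So it suffices to corepresent the restriction of $\Phi$ to $\mc E(B/A)$.

This restriction preserves the terminal object, and it preserves fiber products by (b). By (c), $\Phi(C)\simeq\lim_n\Phi(C_{\le n})$.

\emph{Step 2: square-zero algebras.} We claim that $\Phi_n:P\mapsto\Phi(B\oplus P\wt n)$ is corepresentable for each $n\ge1$. By (a) we have $\Phi(J_n(P))\simeq\mathsf Q_{n,\bar z}(P)$. This settles the case $n=1$. For $n\ge2$, the sequence \eqref{eq:Kseq} gives
\begin{equation}\label{eq:rec}
\Phi_n(P)\simeq\fib\bigl(\mathsf Q_{n,\bar z}(P)\to\Phi_{n-1}(P[-s])\bigr).
\end{equation}
A finite limit of corepresentable functors is corepresentable, so the claim follows by induction.

\emph{Step 3: all algebras.} Lemma~\ref{lem:postnikov} gives, naturally in $C$,
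\[\Phi(C_{\le n})\simeq\fib\bigl(\Phi(C_{\le n-1})\to\Phi_n(C(n)[1])\bigr).\]
Choose an uncountable regular cardinal $\kappa$ such that the modules corepresenting the $\Phi_n$ are all $\kappa$-compact. For $n\ge1$, the functor $C\mapsto C(n)$ from $\mc E(B/A)$ to $\Mod_B$ preserves limits and filtered colimits. By induction on $n$, the functor $C\mapsto\Phi(C_{\le n})$ therefore has small values, preserves all small limits, and preserves $\kappa$-filtered colimits. The same is true of the countable limit $\Phi$ of these functors. Since $\mc E(B/A)$ is presentable, $\Phi$ is corepresentable \cite[Prop.~5.5.2.7]{HTT}. This proves 1.

Assume now the conditions in 2. By (d), the functors $\mathsf Q_{n,z}$ are contractible for $n\ge2$, so part 1 provides $F\in\Eds(Z/X)$. On each chart,
\[\Map_{\mc E(B/A)}(F_z,K_n(P))\simeq\Phi(K_n(P))\simeq\mathsf Q_{n,\bar z}(P)\]
is contractible for $n\ge2$. By \eqref{eq:Kadj} and Lemma~\ref{lem:free}, $F_z$ is a foliation.
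\end{proof}

For a foliated prestack $\mc Z=h(Z/X,F)$, the recursion \eqref{eq:rec} gives, naturally in $z$ and $P$,
\begin{equation}\label{eq:sq0}
\mc Z[z;B\oplus P\wt n]\simeq\Map_B(z^*\bb N_F[n(s+1)],P)\qquad(n\ge1).
\end{equation}

\subsection{Cotangent Complexes}

Let $F$ be a foliation and $\mc Z=h(Z/X,F)$. For a connective $B$-module $P$, the algebra $K_1(P[s])$ has $B\oplus P$ as its part of weight $0$. For $z\in Z(B)$, we set
\[\mathsf D_z(P):=\mc Z[z;B\oplus P],\qquad\mathsf T_z(P):=\mc Z[z;K_1(P[s])].\]
As $\mc Z$ and $h(Z/X)$ agree on algebras concentrated in weight $0$, $\mathsf D_z(P)$ is the usual space of derivations of $Z$ over $X$.

Recall from \cite[\S17.2]{SAG} that a locally bounded above complex $L\in\QCoh(Z)$ defines a functor $(z,P)\mapsto\Map_B(z^*L,P)$ on connective modules, and that this construction is fully faithful. By definition, $\bb L_{Z/X}$ corepresents $\mathsf D$ in this sense, when it exists.

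\begin{df}
A \emph{cotangent complex} $\bb L_F$ of $F$ is a locally bounded above complex corepresenting $\mathsf T$. If it is perfect, its dual is $\bb T_F$. The \emph{anchor} is induced by $K_1(P[s])\to B\oplus P$.
\end{df}

When $Z$ and $X$ are affine, the adjunction $U\dashv R$ identifies $\mathsf T_z(P)$ with $\Map(z^*F(1),P[s])$. So we recover the previous definition.

\begin{lem}\label{lem:cot}
There is a natural fiber sequence $\mathsf T_z(P)\to\mathsf D_z(P)\to\Map_B(z^*\bb N_F,P)$. If $F$ is perfect and $Z\to X$ has a perfect cotangent complex, then $F$ has a perfect cotangent complex, with a cofiber sequence $\bb N_F\to\bb L_{Z/X}\to\bb L_F$.
\end{lem}

\begin{proof}
Consider the fiber sequence $J_1(P[s])\to K_1(P[s])\to B\oplus P$ of augmented mixed $B$-algebras. Its three terms preserve finite limits in $P\in\Mod_B$. Applying it to $P[1]$ and extending it to the left, we get a fiber sequence
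\[K_1(P[s])\to B\oplus P\to J_1(P[s+1]).\]
It is a square of type (b), so the first assertion follows from \eqref{eq:lin}. Under the further assumptions, the second map of the resulting sequence comes from a map $\bb N_F\to\bb L_{Z/X}$, whose cofiber corepresents $\mathsf T$.
\end{proof}

The fiber sequence shows that $\mathsf T$ is unchanged by base change on $X$ and by étale localization on $Z$. In the Deligne-Mumford case, $\bb L_F$ is thus the cotangent complex used in \cite{Alf}.

\section{Pushforward of Derived Foliations}\label{s:push}

We first push forward prefoliated maps, with no assumption at all. We then use Theorem~\ref{thm:rep} to decide when the result is a foliation.

\subsection{Pushforward of Mixed Prestacks}

For a map $\phi:\mc X\to\mc Y$ of mixed prestacks, base change along $\phi$ has a right adjoint $\phi_*$.

\begin{prop}\label{prop:weil}
Let $\phi:\mc X\to\mc Y$ be any map. If $\mc Z\to\mc X$ is cohesive, or prefoliated, then so is $\phi_*\mc Z\to\mc Y$.
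\end{prop}

\begin{proof}
We first check that each type of cone is stable under pushout along a map $(A,C)\to(\tilde A,\tilde C)$ out of its vertex.
\begin{itemize}
\item An arrow of type (a) becomes $(\tilde A,\tilde C)\to(\tilde A\otimes_AA',\tilde C)$.
\item A square of type (b) stays cartesian, since $\tilde C\otimes_C-$ is exact on modules. The condition in weight $0$ persists, since $(\tilde C\otimes_CC_i)(0)=\tilde C(0)\otimes_{C(0)}C_i(0)$.
\item In (c), the fiber of $C\to C_n$ lies in weights $>n$, and so does its tensor product with $\tilde C$.
\item In (d), we have $\tilde C\otimes_AK_n(P)\simeq\tilde C\otimes_{\tilde A}K_n(\tilde A\otimes_AP)$.
\end{itemize}
Let now $t\to(t_i)$ be one of these cones, and $y\in\mc Y(t)$. Write $\mc X\times_{\mc Y}\Spec t=\colim_\alpha\Spec t_\alpha$, with corresponding points $x_\alpha\in\mc X(t_\alpha)$. Colimits commute with base change, so for every $t\to t'$ we have
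\[(\phi_*\mc Z)_y(t')\simeq\lim_\alpha\mc Z_{x_\alpha}(t_\alpha\sqcup_tt').\]
The map $\mc Z\to\mc X$ is exact on each cone $t_\alpha\to(t_\alpha\sqcup_tt_i)_i$. We conclude by exchanging the limits over $\alpha$ and $i$.
\end{proof}

Let $Z\to X$ and $f:X\to Y$ be maps of prestacks, and let $F\in\Eds(Z/X)$. We set
\[M:=f_*Z,\qquad\mc Z:=h(Z/X,F),\qquad\mc M:=(f^\flat)_*\mc Z.\]
A point $m\in M(B)$ consists of a point of $Y(B)$ and a map $g:X_B\to Z$ over $X$. We denote by $f_B:X_B\to\Spec B$ the projection.

\begin{lem}\label{lem:formula}
We have $|\mc M|\simeq M$. For $m$ and $g$ as above, and any augmented mixed $B$-algebra $C$ with $(B,C)\in\mc T$,
\[\mc M[m;C]\simeq\lim_{x:\Spec B'\to X_B}\mc Z[gx;B'\otimes_BC].\]
In particular, the linearizations of $\mc M$ are $\mathsf Q_{n,m}(P)\simeq\Map(g^*Q_n(F),f_B^*P)$.
\end{lem}

\begin{proof}
The functor $(-)^\flat$ preserves limits and colimits, and $(\Spec B)^\flat=\Spec(B,B)$. Hence, for a point of $Y(B)$,
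\[X^\flat\times_{Y^\flat}\Spec(B,C)\simeq\colim_{\Spec B'\to X_B}\Spec(B',B'\otimes_BC).\]
We map this to $\mc Z$ over $X^\flat$. The case $C=B$ gives $|\mc M|\simeq M$, and taking fibers over $m$ gives the formula. The last assertion follows from \eqref{eq:lin}, as $J_n$ commutes with base change.
\end{proof}

By \eqref{eq:hadj} we have $(f^\flat)_*h(Z/X)\simeq h(M/Y)$, and $(f^\flat)_*$ takes $\mc Z\to h(Z/X)$ to the canonical map $\mc M\to h(M/Y)$.

Consider a square $w:W/T\to M/Y$ and $G\in\Eds(W/T)$. Let $W_X/T_X$ be the base change of $W/T$ along $f$, let $G_X$ be the pull-back of $G$ to it, and let $\hat w:W_X/T_X\to Z/X$ be the square obtained from $w$ by evaluation. The base change of $h(W/T,G)$ along $f^\flat$ is $h(W_X/T_X,G_X)$. Adjunction and Proposition~\ref{prop:yoneda} therefore give
\begin{equation}\label{eq:univ}
\Map_{h(M/Y)}\bigl(h(W/T,G),\mc M\bigr)\simeq\Map_{\Eds(W_X/T_X)}(G_X,\hat w^*F).
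\end{equation}

\subsection{Pushforward of Derived Foliations}

\begin{df}\label{df:push}
A \emph{push-forward} of $F\in\Fol(Z/X)$ along $f$ is a foliation $F'\in\Fol(M/Y)$ together with a map $c:\pi^*F'\to ev^*F$ in $\Fol(M_X/X)$, such that
\[\Map(G,w^*F')\to\Map(G_X,\hat w^*F)\]
is an equivalence for every square $w:W/T\to M/Y$ and every $G\in\Fol(W/T)$. It is unique if it exists, and is denoted by $f_*F$. Push-forwards of exterior differential systems are defined in the same way, with $\Eds$ in place of $\Fol$.

In the situation of Theorem~\ref{thm:main}, the \emph{induced foliation} is the push-forward along $X\to S$ of the pull-back of $F$ to $(X\times_SY)/X$.
\end{df}

\begin{lem}\label{lem:plus}
Let $q:W\to\Spec B$ and $E\in\QCoh(W)$.
\begin{enumerate}
\item If $q_+E$ exists, it exists after any base change $B\to B'$ and is then $B'\otimes_Bq_+E$. Thus $\pi_+E$ is a quasi-coherent complex whenever it exists.
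\item If $q$ is $\mc O$-compact and $E$ is perfect, then $q_+E\simeq\Gamma(W,E^\vee)^\vee$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $P$ be a $B'$-module. Both $\Map(E_{B'},q_{B'}^*P)$ and $\Map(E,q^*P)$ are the limit of $\Map_A(x^*E,A\otimes_BP)$ over the points $x:\Spec A\to W$. This proves 1.

In 2, the map $\Gamma(W,E^\vee)\otimes_BP\to\Gamma(W,E^\vee\otimes q^*P)$ is an equivalence for $P=B$, and both sides preserve colimits. So it is an equivalence for all $P$. Finally, $\Gamma(W,E^\vee)$ is perfect.
\end{proof}

The next proposition gives the necessity in Theorem~\ref{thm:push}. The universal property only involves foliations, whereas linearizations are computed on square-zero algebras, so we need to pass from the former to the latter.

\begin{prop}\label{prop:nec}
If $(F',c)$ is a push-forward of a foliation $F$, then for every $m\in M(B)$ there is an equivalence, natural in $P\in\Mod_B$:
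\[\Map_B(m^*\bb N_{F'},P)\simeq\Map(g^*\bb N_F,f_B^*P).\]
If $(F',c)$ has the universal property only for perfect $G$, this holds for perfect $P$.
\end{prop}

\begin{proof}
By \eqref{eq:univ}, $c$ corresponds to a map $\theta:h(M/Y,F')\to\mc M$ over $h(M/Y)$. Both sides are cohesive over $h(M/Y)$. Call an object $t\in\mc T$ under $(B,B)$ \emph{good} if $\theta$ induces an equivalence between the fibers over $m$ at $t$. The universal property, applied to $W=T=\Spec B'$, says that $(B',G)$ is good whenever $G\in\mc E(B'/B')$ is a foliation.

Give $C=\Sym_B(P\wt1)$ the trivial mixed structure, and let $k[\eta]$ be the ring of dual numbers, in weight $0$. The objects $(B,B)$, $(B,C)$ and $(B[\eta],C[\eta])$ are good. By (a), so is $(B,C[\eta])$. The unit $B\to C$ is an equivalence in weight $0$, so by (b) the object $(B,B\times_CC[\eta])$ is good.

Now $B\times_CC[\eta]$ is the trivial square-zero extension of $B$ by the graded module $C$, of which $P\wt1$ is a direct summand. Hence $(B,J_1(P))$ is a retract of a good object, and is good. By \eqref{eq:lin} and Lemma~\ref{lem:formula}, this is the required equivalence, up to the shift by $s+1$. If $P$ is perfect, the three foliations that we used are perfect.
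\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:push}]
By Lemma~\ref{lem:coh} and Proposition~\ref{prop:weil}, the map $\mc M\to Y^\flat$ is prefoliated. If $\pi_+ev^*\bb N_F$ exists, the functors $\mathsf Q_{1,m}$ are corepresentable by Lemma~\ref{lem:formula}. Theorem~\ref{thm:rep} then provides a foliation $F'$ with
\begin{equation}\label{eq:isweil}
h(M/Y,F')\simeq(f^\flat)_*h(Z/X,F).
\end{equation}
It is a push-forward by \eqref{eq:univ}, and $\bb N_{F'}\simeq\pi_+ev^*\bb N_F$ by \eqref{eq:lin}. The converse is Proposition~\ref{prop:nec}.

If $f$ is $\mc O$-compact and $F$ is perfect, then $\pi_+ev^*\bb N_F$ exists and is perfect by Lemma~\ref{lem:plus}. So $(f^\flat)_*$ restricts to a functor between the full subcategories of perfect foliations.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The Weil restriction of $X\times_SY$ along $X\to S$ is $\uMap_S(X,Y)$, and conormal complexes commute with pull-back. We apply Theorem~\ref{thm:push}.
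\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:main}]
We prove the statement for any Weil restriction. Let $f$ be $\mc O$-compact, let $F$ be perfect, and let $Z\to X$ have a perfect cotangent complex. By Lemma~\ref{lem:cot}, $\bb L_F$ exists and is perfect. By \eqref{eq:isweil} and Lemma~\ref{lem:formula}, applied to $K_1(P[s])\to B\oplus P$, the map $\mathsf T_m(P)\to\mathsf D_m(P)$ is
\[\Map(g^*\bb L_F,f_B^*P)\to\Map(g^*\bb L_{Z/X},f_B^*P).\]
It is thus corepresented by $\pi_+ev^*(\bb L_{Z/X}\to\bb L_F)$. By Lemma~\ref{lem:plus}, these complexes are perfect and commute with base change, and the dual map is $\pi_*ev^*(\bb T_F\to\bb T_{Z/X})$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:eds}]
Every $\Spec t$ is of the form $h(W/T,G)$, with $W$ and $T$ affine and $G\in\Eds(W/T)$. So by \eqref{eq:univ}, a push-forward of $F$ is the same as a system $F'$ with an equivalence $h(M/Y,F')\simeq\mc M$ over $h(M/Y)$. The map $\mc M\to Y^\flat$ is cohesive by Proposition~\ref{prop:weil}. The result follows from Theorem~\ref{thm:rep} and Lemmas~\ref{lem:formula} and~\ref{lem:plus}.
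\end{proof}

\begin{rmk}
By \eqref{eq:isweil}, the push-forward inherits the formal properties of Weil restriction. It commutes with base change on $Y$ and with pull-back along maps $Z'\to Z$ over $X$, and it is compatible with composition. If $f$ is $\mc O$-compact, then $(Z,F)\mapsto(f_*Z,f_*F)$ is right adjoint to base change on prestacks with a perfect foliation. This complements the discussion of adjointness in \cite[\S4.2]{Alf}, where $Z$ is kept fixed.
\end{rmk}

\begin{rmk}
Under the hypotheses of \cite[Thm.~1.2.6]{Alf}, we recover the foliation $F''$ constructed there. Indeed, $Z/X$, $M/Y$ and $M_X/X$ are then Deligne-Mumford and locally of finite presentation. By \cite[\S3.3]{Alf}, perfect foliations on them embed fully faithfully, and compatibly with pull-back, in equivariant stacks over the graded loop stack $\mc L^{gr}$. Write $G\mapsto\bb V_G$ for this embedding. By construction $\bb V_{F''}=f_*\bb V_F$, over $f_*\mc L^{gr}(Z/X)\simeq\mc L^{gr}(M/Y)$. For $G\in\Fol^\perf(M/Y)$, taking equivariant maps, we get
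\[\Map(G,F'')\simeq\Map_{\mc L^{gr}(Z/X)}(f^*\bb V_G,\bb V_F)\simeq\Map(\pi^*G,ev^*F)\simeq\Map(G,f_*F).\]
\end{rmk}

\subsection{Sharpness of the Hypotheses}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
The condition on $(f_B)_+$ is stable under base change, and it is sufficient by Theorem~\ref{thm:push}.

Conversely, fix $\Spec B\to Y$ and $E\in\Perf(X_B)$. A chart of $X_B/X_B$ is given by a point $x\in X_B(A')$ and a map $A'\to B'$. We attach to it the foliation
\[\DR(B'/A')\otimes_{A'}\Sym_{A'}(x^*E[s+1]\wt1),\]
where the second factor has the trivial mixed structure. This defines $F_E\in\Fol^\perf(X_B/X_B)$, with conormal complex $E$. The Weil restriction of $X_B$ along $f_B$ is $\Spec B$. If $F_E$ has a perfect push-forward $F'$, then $(f_B)_+E\simeq\bb N_{F'}$ by Proposition~\ref{prop:nec}. This proves the first assertion.

Suppose that $F'$ is only universal among perfect foliations. By Proposition~\ref{prop:nec}, for perfect $P$ we still have natural equivalences
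\[\Map_B(P^\vee,\bb N_{F'}^\vee)\simeq\Map(E,f_B^*P)\simeq\Map_B(P^\vee,\Gamma(X_B,E^\vee)).\]
As $\Mod_B=\mathrm{Ind}(\Perf(B))$, the module $\Gamma(X_B,E^\vee)\simeq\bb N_{F'}^\vee$ is perfect. Together with Lemma~\ref{lem:plus}, this proves 1.

In 2, the map $f$ is quasi-compact and quasi-separated, so the functors $\Gamma(X_B,-)$ preserve colimits. The direct image along a proper map of derived algebraic spaces which is almost of finite presentation and of finite Tor-amplitude preserves perfect complexes \cite[Thm.~6.1.3.2]{SAG}. So $f$ is $\mc O$-compact if it is proper and of finite Tor-dimension.

For the converse, we apply 1 to the affine open subschemes of $Y$, and find that $f_*$ preserves perfect complexes. By Lipman and Neeman \cite[Thm.~1.2, Prop.~2.1]{LN}, $f$ then has finite Tor-dimension and $f_*$ preserves pseudo-coherent complexes. For a separated map of finite type between noetherian schemes, the latter property is equivalent to properness \cite[\S2]{LN}.
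\end{proof}

\subsection{Foliated Sources}

In this subsection $s=1$, so that $\Sym^i(L[1])\simeq(\Lambda^iL)[i]$.

\begin{proof}[Proof of Theorem~\ref{thm:source}]
Let $\mc X=h(X/S,G)$ and $\mc Y=h(Y/S,F)$, and let $\phi:\mc X\to S^\flat$ be the structure map. The exponential object in mixed prestacks over $S^\flat$ is $\mc M=\phi_*\phi^*\mc Y$. It is prefoliated by Proposition~\ref{prop:weil}. Foliated prestacks form a full subcategory, which is closed under products by Theorem~\ref{thm:rep}. By the same theorem, it suffices to corepresent the functors $\mathsf Q_{1,m}$ of $\mc M$ by perfect complexes.

Fix $m\in|\mc M|(B)$, with underlying map $g:X_B\to Y$. Each $x:\Spec B'\to X_B$ gives a chart of $X/S$, hence a foliation $G_x\in\mc E(B'/B)$. The functor $W\mapsto h(W/\Spec B)$ preserves colimits of prestacks over $B$. Hence
\[\mc X\times_{S^\flat}\Spec(B,B)\simeq\colim_x\Spec(B,G_x).\]
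So $m$ gives a point of each $\mc Y(B,G_x)$. For an augmented $G_x$-algebra $D$, let $\Psi_x(D)$ be the fiber of $\mc Y(B,D)\to\mc Y(B,G_x)$ over this point. For an augmented $B$-algebra $C$ we get
\begin{equation}\label{eq:source}
\mc M[m;C]\simeq\lim_x\Psi_x(G_x\otimes_BC).
\end{equation}

\emph{Step 1: a filtration.} Fix $x$ and $P\in\Mod_B$. We define augmented $G_x$-algebras
\[D=G_x\otimes_BJ_1(P),\qquad D_j=D_{\le j}\times_{(G_x)_{\le j}}G_x,\qquad E_j=D_j\times_{D_{j-1}}G_x.\]
We have $D_0=G_x$, and $\Psi_x(D)\simeq\lim_j\Psi_x(D_j)$ by (c). By (b), the fiber of $\Psi_x(D_j)\to\Psi_x(D_{j-1})$ is $\Psi_x(E_j)$.

The augmentation ideal of $E_j$ is $P_j\wt j$, where
\[P_j=G_x(j-1)\otimes_BP=(\Lambda^{j-1}\bb L_{G_x})[j-1]\otimes_BP.\]
By Lemma~\ref{lem:trunc}, $(E_j\otimes_{G_x}B')_{\le j}\simeq B'\oplus P_j\wt j$. The resulting map $E_j\to G_x\times_{B'}(B'\oplus P_j\wt j)$ is an equivalence, as one sees on augmentation ideals. Conditions (a) and (b) and formula \eqref{eq:sq0} now give
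\[\Psi_x(E_j)\simeq\mc Y[gx;B'\oplus P_j\wt j]\simeq\Map_{B'}(x^*g^*\bb N_F[2j],P_j).\]

\emph{Step 2: passing to the limit.} All of this is natural in $x$ and $P$. The formation of $\bb L_{G_x}$ commutes with Zariski localization of $B'$. So $x\mapsto\Psi_x(E_j)$ is a Zariski sheaf, and its limit over all $x$ can be computed on the affine open subschemes of $X_B$. On these, $\bb L_{G_x}$ is the restriction of $\bb L_G$. Since $X\to S$ is $\mc O$-compact, we obtain
\[\lim_x\Psi_x(E_j)\simeq\Map_B(V_{j-1}^\vee[2],P),\qquad V_i:=\Gamma(X_B,\Lambda^i\bb L_G\otimes g^*\bb N_F^\vee)[-i].\]
Each $V_i$ is perfect, and $V_i=0$ when $i$ exceeds the rank of $\bb L_G$, which is bounded on $X_B$.

By (b), the functor $\Theta_j:P\mapsto\lim_x\Psi_x(D_j)$ preserves finite limits. Such functors on $\Mod_B$ are equivalent to exact functors with values in spectra, so they form a stable $\infty$-category. Those corepresented by perfect modules are closed under extensions in it. We have $\Theta_0=0$, and the fiber of $\Theta_j\to\Theta_{j-1}$ is corepresented by $V_{j-1}^\vee[2]$. Hence the tower is eventually constant, and its limit $\mathsf Q_{1,m}$ is corepresented by a perfect module. This proves that $H$ exists and is perfect. The corepresenting module is $m^*\bb N_H[2]$, so $m^*\bb N_H^\vee$ has a finite filtration with graded pieces $V_i$.

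\emph{Step 3: the tangent complex.} Let $P$ be connective and $K=K_1(P[1])$. We claim that $\mc Y(B,-)$ takes the following square to a cartesian square:
\[\begin{array}{ccc}
G_x\otimes_BK&\longrightarrow&B'\otimes_BK\\
\downarrow&&\downarrow\\
G_x&\longrightarrow&B'.
\end{array}\]
The horizontal maps are equivalences in weight $0$. So we may work over a fixed point $z\in h(Y/S)(B,G_x\otimes_BK)$, and consider maps out of $F_z$. By \eqref{eq:proj}, the two vertical maps of mapping spaces are base changes of the corresponding maps for graded algebras, with $K$ replaced by $B\oplus P[1]\wt1$. After this replacement the square of algebras is cartesian in weights $\le1$. The claim follows from \eqref{eq:wt1}.

Thus $\Psi_x(G_x\otimes_BK)\simeq\mathsf T_{gx}(B'\otimes_BP)$. If $\bb L_F$ exists and is perfect, then \eqref{eq:source} gives $\mathsf T_m(P)\simeq\Map(g^*\bb L_F,\mc O_{X_B}\otimes_BP)$. We conclude by Lemma~\ref{lem:plus}.
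\end{proof}

\section{Applications}\label{s:app}

We return to an arbitrary sign $s$. We begin with the two moduli problems treated in \cite[\S5]{Alf}, and then turn to sources that are not proper.

\subsection{Foliations on Moduli of Curves and on Hilbert Schemes}

Let $\mathbf M_{g,n}^{pre}$ be the stack of prestable curves over $k$, with universal curve $\mc C_{g,n}$. For a prestack $Y$, set
\[\bb R\mathbf M_{g,n}^{pre}(Y):=\uMap_{\mathbf M_{g,n}^{pre}}(\mc C_{g,n},Y\times\mathbf M_{g,n}^{pre}).\]
Similarly, let $\mathbf{Sch}$ classify the derived schemes that are proper, flat and almost of finite presentation over the base, with universal family $\mc U$. For a separated scheme $Y$, let $\bb R\mathbf{Hilb}(Y)$ be the locus of closed immersions in $\uMap_{\mathbf{Sch}}(\mc U,Y\times\mathbf{Sch})$.

\begin{cor}
Let $F$ be a perfect foliation on a prestack $Y$ over $k$. It induces a perfect foliation on $\bb R\mathbf M_{g,n}^{pre}(Y)$ relative to $\mathbf M_{g,n}^{pre}$. If $Y$ is a separated scheme, it also induces one on $\bb R\mathbf{Hilb}(Y)$ relative to $\mathbf{Sch}$. At a point $u:V\to Y$, the dual of the conormal complex is $\Gamma(V,u^*\bb N_F^\vee)$.
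\end{cor}

\begin{proof}
Both universal families are $\mc O$-compact by \cite[Thm.~6.1.3.2]{SAG}. We apply Theorem~\ref{thm:main}, and in the second case we pull back to the locus of closed immersions.
\end{proof}

The first statement applies to quotient stacks $Y=[W/G]$, hence to stacks of quasimaps, and it holds over $\bb Z$. In the second, the subschemes need not be local complete intersections, and the cotangent complex of $Y$ need not be perfect.

\subsection{Non-Proper Sources}

\begin{cor}
Suppose that $X=\colim_iX_i$ is a small colimit of prestacks over $S$, where each $X_i\to S$ is schematic, proper, almost of finite presentation and of finite Tor-amplitude. Then every foliation on every prestack $Y$ over $S$, perfect or not, induces a foliation on $\uMap_S(X,Y)$.
\end{cor}

\begin{proof}
We may check the criterion of Theorem~\ref{thm:main} over an affine base. Write $q$ and $q_i$ for the structure maps. The complexes $E$ for which $(q_i)_+E$ exists are closed under colimits, and they include the perfect ones by Lemma~\ref{lem:plus}. Perfect complexes generate $\QCoh(X_i)$ under colimits \cite[\S9.6]{SAG}, so $(q_i)_+$ is defined everywhere. Since $\QCoh(X)=\lim_i\QCoh(X_i)$, we get $q_+E=\colim_i(q_i)_+(E|_{X_i})$ for every $E$.
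\end{proof}

\begin{ex}
Taking all the $X_i$ equal to $S$, we obtain foliations on Betti mapping stacks out of any space, for instance on derived loop stacks. Taking $X=\colim_n\Spec k[t]/t^n$, we obtain foliations on arc spaces. These sources need not be $\mc O$-compact, and the induced foliations need not be perfect.
\end{ex}

\begin{ex}
Let $k$ be a field, and let $F$ be a foliation on $Y$ with $y^*\bb N_F\ne0$ for some $y\in Y(k)$. Then $F$ induces no foliation on $\uMap(\bb A^1,Y)$. Indeed, at the constant map with value $y$, the functor to be corepresented is $P\mapsto\Map_k(y^*\bb N_F,k[t]\otimes_kP)$. It has a shift of $P\mapsto\Map_k(k,k[t]\otimes_kP)$ as a retract, so it does not preserve infinite products. This applies to any classical foliation of positive codimension on a smooth variety with a rational point.
\end{ex}

\end{document}
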